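\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{classical}{Theorem}
\renewcommand{\theclassical}{\Alph{classical}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\sQ}{\mathscr Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title[Twisted Hermitian-Einstein metrics]
{A short proof of the existence of twisted Hermitian-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

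\begin{document}

\begin{abstract}
We give a short proof of a theorem of Wang, Yang and Yau: on a holomorphic
vector bundle $E$ over a compact Gauduchon manifold, the equation
$$\Lambda_{\omega_g}\left(\sq R^h\right)=\lambda h+P$$
has exactly one solution whenever $P>0$ and $\lambda$ is less than the minimal
slope $\lambda_E^-$. We follow one path of equations along which the metrics
increase, so that their determinants control them. If the determinants stay
bounded, the metrics converge. If not, the Chern--Weil formula for the diagonal
in $E\oplus E$ produces a quotient of slope at most $\lambda$. No Calabi-type
estimate, Moser iteration or heat flow is needed. We also include a short proof
of the Uhlenbeck--Yau regularity theorem for weakly holomorphic projections, so
that only classical facts are quoted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

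This paper is concerned with the twisted Hermitian-Einstein equation
\begin{equation}\label{tHE}
S^h:=\Lambda_{\omega_g}\left(\sq R^h\right)=\lambda h+P,
\end{equation}
studied by Wang, Yang and Yau in \cite{WYY26b} after the case $\lambda=0$ had
been treated in \cite{WYY26a,FWYY26}. Here $(M,\omega_g)$ is a compact connected
Hermitian manifold of dimension $n$, the unknown $h$ is a Hermitian metric on a
holomorphic vector bundle $E$ of rank $r$, and $R^h$ is its Chern curvature. The
data are $\lambda\in\R$ and a smooth Hermitian tensor
$P\in\Gamma(M,E^*\otimes\bar E^*)$. We assume throughout that $\omega_g$ is
Gauduchon, i.e.\ $\p\bp\omega_g^{n-1}=0$; this includes the K\"ahler case. The
model result, with $P=0$, is due to Donaldson, Uhlenbeck--Yau and Li--Yau
(\cite{Don85,UY86,Don87,LY87}):

\begin{classical}\label{DUY}
A stable bundle $E$ carries a Hermitian metric $h$ with $S^h=\lambda_Eh$.
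\end{classical}

\noindent The constant is the normalized slope, which for a coherent sheaf $\sQ$
of positive rank is
\begin{equation}
\lambda_\sQ=\frac{2\pi n\int_Mc_1^{\mathrm{BC}}(\sQ)\wedge\omega_g^{n-1}}
{\rk(\sQ)\int_M\omega_g^n}.
\end{equation}
Any bundle, stable or not, has an algebraic and an analytic threshold:
\begin{align}
\lambda_E^-&=\inf\{\lambda_\sQ\mid \sQ\text{ is a coherent quotient of }E
\text{ of positive rank}\},\\
\mu_E^-&=\sup\{\lambda\mid S^h>\lambda h\text{ for some Hermitian metric }h\}.
\end{align}
Our purpose is to give a simpler proof of the main theorem of \cite{WYY26b}.

\begin{thm}[Wang--Yang--Yau]\label{main}
For every holomorphic vector bundle $E$ over a compact Gauduchon manifold
$(M,\omega_g)$ one has $\lambda_E^-=\mu_E^-$. If $\lambda<\lambda_E^-$ and $P$
is positive-definite, then exactly one smooth Hermitian metric $h$ on $E$
solves \eqref{tHE}.
\end{thm}

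The proof in \cite{WYY26b} has two stages. First, \eqref{tHE} is solved for
$\lambda<\mu_E^-$ by a continuity method, which rests on a Calabi-type
$C^1$-estimate adapted from \cite{FWYY26}. Second, the solutions are analyzed as
$\lambda\nearrow\mu_E^-$ by the method of \cite{UY86}, with a differential
inequality for the powers $H^\sigma$ of $H=h_0^{-1}h$, Moser iteration, and two
successive weak limits. The identity $\lambda_E^-=\mu_E^-$ had been obtained in
an equivalent form by Li, Zhang and Zhang \cite{LZZ21}, who refined the
continuity method of \cite{UY86}. There are also two parabolic proofs. That of
Cao, Sun and Zhang \cite[Appendix]{CSZ26} is for K\"ahler manifolds, and its
$C^0$-estimate starts from a metric with $S^h>\lambda h$. That of Xiong, Yang
and Yau \cite{XYY26}, written for $\lambda=0$, starts from the slope condition
and again uses the powers $H^\sigma$ and Moser iteration.

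We deduce Theorem \ref{main} from two statements about determinants. The first
says that an increasing sequence of metrics with bounded mean curvature can
degenerate in only one way.

\begin{thm}\label{dichotomy}
Let $h_0\le h_1\le h_2\le\cdots$ be Hermitian metrics on $E$ with
$-Ch_m\le S^{h_m}\le Ch_m$ for a fixed constant $C$. Then either
\begin{equation}\label{blowup}
\inf_M\det(h_0^{-1}h_m)\longrightarrow+\infty,
\end{equation}
or $\{h_m\}$ is bounded in $W^{2,q}$ for every $q<\infty$.
\end{thm}

\noindent The second excludes this degeneration when $\lambda<\lambda_E^-$.

\begin{thm}\label{quotient}
Let $\lambda\in\R$ and $P>0$. If a sequence of Hermitian metrics $h_m$ on $E$
satisfies $S^{h_m}\le\lambda h_m+P$ and \eqref{blowup}, then
$\lambda_E^-\le\lambda$.
\end{thm}

Here is the plan. We join \eqref{tHE} to an equation with a known solution by a
segment on which both $\lambda$ and $P$ increase. The solutions then increase
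too, and the two theorems show that the segment can be followed to its end. The
point of Theorem \ref{dichotomy} is that $h\le h'$ implies
$h'\le\det(h^{-1}h')\,h$. Uniform convergence of the metrics thus comes from the
scalar Poisson equation for $\log\det h_m$, and this replaces the Calabi-type
estimate. The same equation makes the divergence in \eqref{blowup} uniform on
$M$, which replaces Moser iteration. For Theorem \ref{quotient} we apply the
Chern--Weil formula to the diagonal in $(E\oplus E,h_0\oplus\tau h_m)$. This
replaces the inequality for $H^\sigma$, and for suitable scales $\tau$ a single
weak limit gives the destabilizing projection.

Several ingredients are borrowed. The comparison principle, and its use to bound
the solutions from below, come from \cite{WYY26a,WYY26b}. That uniform
convergence and bounded mean curvature give $W^{2,q}$-bounds goes back to
Donaldson \cite{Don85} and Simpson \cite{Sim88}. The Poisson equation for the
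determinant and an interpolation inequality are also used in
\cite[Section~3]{CSZ26}, for a different sequence of metrics. Extracting a
subsheaf from divergent metrics is the idea of Uhlenbeck and Yau. Like
\cite{WYY26b,XYY26}, we need their regularity theorem \cite{UY86,UY89} for
\emph{weakly holomorphic projections} of $(E,h_0)$, that is, for sections
$\pi\in W^{1,2}(M,\operatorname{End}E)$ with $\pi=\pi^*=\pi^2$ and
$(1-\pi)\bp\pi=0$ almost everywhere.

\begin{classical}[Uhlenbeck--Yau]\label{UY}
A weakly holomorphic projection is almost everywhere the orthogonal projection
onto a coherent subsheaf $\cF\subset E$ with $E/\cF$ torsion-free.
\end{classical}

\noindent For a reader who grants Theorem \ref{UY}, as those papers do, the
proof of Theorem \ref{main} ends in Section \ref{sec:main}. So that no
difficulty is left inside a citation, we prove Theorem \ref{UY} in Section
\ref{sec:UY}. Theorem \ref{DUY} is not used.

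\section{A comparison principle and openness}

We first fix notation. Metrics are smooth unless stated otherwise. Put
$d\nu=\omega_g^n/\int_M\omega_g^n$ and $\Delta=g^{i\bar j}\p_i\p_{\bar j}$, and
write $1$ for the identity endomorphism. In a holomorphic frame we identify
Hermitian tensors with matrices by $|v|_h^2=v^*hv$. Then
\begin{equation}\label{local}
S^h=-\Delta h+g^{i\bar j}(\p_{\bar j}h)\,h^{-1}(\p_ih).
\end{equation}
The endomorphism $K^h=h^{-1}S^h$ does not change when $h$ is multiplied by a
positive constant. For every local holomorphic section $s$, formula
\eqref{local} gives
\begin{equation}\label{bochner}
\Delta|s|_h^2=|\nabla^hs|^2-S^h(s,s),\qquad \Delta\log\det h=-\tr K^h,
\end{equation}
where $\nabla^h$ is the Chern connection.

Let $\sQ=E/\cF$ be a nonzero torsion-free quotient, and let $\pi$ be the
$h$-orthogonal projection onto $\cF$, defined outside a proper analytic subset.
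The Chern--Weil formula states that
\begin{equation}\label{CW}
\rk(\sQ)\,\lambda_\sQ=\int_M\Big(\tr\big((1-\pi)K^h\big)+|\bp\pi|_h^2\Big)\,d\nu,
\end{equation}
with the Hilbert--Schmidt norm on endomorphisms. See \cite[Chapter~V]{Kob87} and
\cite{LT95}; the Gauduchon case is also recalled in \cite[Lemma~2.1]{ZZ26}.

Set $G_\lambda(h)=S^h-\lambda h$, so that $G_\lambda(ch)=cG_\lambda(h)$ for
constants $c>0$. The next lemma is \cite[Theorem~1.3]{WYY26b}; it has a
pointwise proof.

\begin{lemma}\label{comparison}
If $G_\lambda(h)\le G_\lambda(h')$ and $G_\lambda(h')>0$, then $h\le h'$.
\end{lemma}

\begin{proof}
Let $c$ be the least constant with $h\le ch'$ on $M$, and choose $x\in M$ and
$0\ne v\in E_x$ with $|v|_h^2=c|v|_{h'}^2$. Extend $v$ to a local holomorphic
section $s$ with $\nabla^{h'}s(x)=0$. The function $c|s|_{h'}^2-|s|_h^2$ has a
minimum at $x$, so \eqref{bochner} gives $cS^{h'}(v,v)\le S^h(v,v)$. Subtracting
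$\lambda c|v|_{h'}^2=\lambda|v|_h^2$, we obtain
$$c\,G_\lambda(h')(v,v)\le G_\lambda(h)(v,v)\le G_\lambda(h')(v,v).$$
Hence $c\le1$.
\end{proof}

\begin{cor}\label{open}
If $G_\lambda(h)>0$, then the linearization $L:C^{2,\alpha}\to C^{0,\alpha}$ of
$G_\lambda$ at $h$, acting on Hermitian tensors, is an isomorphism for
$0<\alpha<1$.
\end{cor}

\begin{proof}
By \eqref{local}, $L$ has principal part $-\Delta$. It is therefore Fredholm of
index zero, and its kernel consists of smooth tensors. If $L\psi=0$, then for
small real $\eps$
$$G_\lambda(h+\eps\psi)=G_\lambda(h)+O(\eps^2)\le G_\lambda\big((1+C\eps^2)h\big).$$
Lemma \ref{comparison} gives $\eps\psi\le C\eps^2h$. Letting $\eps\to0$ from
both sides, we get $\psi=0$.
\end{proof}

\section{A priori estimates and proof of Theorem \ref{dichotomy}}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Fix $q>2n$ and put $u_m=\log\det(h_0^{-1}h_m)$. These functions increase with
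$m$, and $\Delta u_m=\tr K^{h_0}-\tr K^{h_m}$ is uniformly bounded. The kernel of
$\Delta$ consists of the constants, so the $L^q$-estimate bounds
$u_m-\int_Mu_m\,d\nu$ in $W^{2,q}\subset C^1$. Thus the $u_m$ are uniformly
Lipschitz.

Suppose that \eqref{blowup} fails. Then the increasing sequence $\{u_m\}$ is
uniformly bounded, and by the Arzel\`a--Ascoli theorem it converges uniformly.
For $m\ge l$ the eigenvalues of $h_l^{-1}h_m$ are at least $1$, so none of them
exceeds their product:
\begin{equation}
h_l\le h_m\le e^{u_m-u_l}h_l .
\end{equation}
Hence $h_m$ converges uniformly. In particular $h_m$, $h_m^{-1}$ and $S^{h_m}$
are uniformly bounded.

Take all norms, and the connection $\nabla$, with respect to $h_0$ and the
Riemannian metric $g$. By \eqref{local},
$|\nabla^*\nabla h_m|\le C(1+|\nabla h_m|^2)$. So $v=h_m-h_l$ satisfies
$$|\nabla^*\nabla v|\le C|\nabla v|^2+C_l,$$
where, here and below, $C$ is independent of $l$ and $m$, and $C_l$ is
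independent of $m$. Integration by parts gives
$\int|\nabla v|^{2q}\le C\|v\|_{C^0}\int|\nabla v|^{2q-2}|\nabla^2v|$, and
H\"older's inequality turns this into the Gagliardo--Nirenberg inequality
$\|\nabla v\|_{L^{2q}}^2\le C\|v\|_{C^0}\|\nabla^2v\|_{L^q}$. The $L^q$-estimate
for $\nabla^*\nabla$ now yields
\begin{equation}
\|v\|_{W^{2,q}}\le C\|v\|_{C^0}\|v\|_{W^{2,q}}+C_l .
\end{equation}
Fix $l$ so large that $C\|h_m-h_l\|_{C^0}\le1/2$ for all $m\ge l$. Then
$\|h_m-h_l\|_{W^{2,q}}\le2C_l$.
\end{proof}

\section{The diagonal subbundle and proof of Theorem \ref{quotient}}

\begin{lemma}\label{diagonal}
Let $h_0,h$ be Hermitian metrics on $E$, and let $p=(1+h_0^{-1}h)^{-1}$. Then
\begin{equation}\label{key}
\int_M\Big(\tr\big((1-p)K^{h_0}\big)+|p^{-1/2}\bp p|_{h_0}^2\Big)\,d\nu
\le\int_M\tr\big((1-p)K^h\big)\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
Note that $p$ is self-adjoint for both metrics, and $0<p<1$. In
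$(E\oplus E,h_0\oplus h)$, the orthogonal projection onto the diagonal sends
$(u,v)$ to $(w,w)$, where $(h_0+h)w=h_0u+hv$. It is therefore
$$\Pi=\begin{pmatrix}p&1-p\\ p&1-p\end{pmatrix}.$$
The quotient by the diagonal is isomorphic to $E$, so \eqref{CW} for $E\oplus E$
reads
$$\int_M\tr K^h\,d\nu=r\lambda_E
=\int_M\Big(\tr\big((1-p)K^{h_0}\big)+\tr(pK^h)+|\bp\Pi|^2\Big)\,d\nu .$$
Let $\{e_\alpha\}$ be an $h_0$-orthonormal basis of a fiber. Keeping only the
first column of $\bp\Pi$ and using $h_0+h=h_0p^{-1}$, we find
\[
|\bp\Pi|^2\ge\sum_\alpha|(\bp p)e_\alpha|^2_{h_0+h}=|p^{-1/2}\bp p|_{h_0}^2 .
\qedhere
\]
\end{proof}

The left side of \eqref{key} resembles the right side of \eqref{CW}. It remains
to rescale $h$ so that $p$ is nearly a projection.

\begin{proof}[Proof of Theorem \ref{quotient}]
Put $H_m=h_0^{-1}h_m$ and $a_m=\inf_M(\det H_m)^{1/r}$. Then $a_m\to\infty$, and
we consider only those $m$ with $a_m>1$. Let $p_{m,\tau}=(1+\tau H_m)^{-1}$ for
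$\tau>0$. At a point where $H_m$ has eigenvalues $\kappa_1,\dots,\kappa_r$,
$$\int_0^\infty\tr(p_{m,\tau}-p_{m,\tau}^2)\,\frac{d\tau}{\tau}
=\sum_{\alpha=1}^r\int_0^\infty\frac{\kappa_\alpha\,d\tau}{(1+\tau\kappa_\alpha)^2}=r.$$
The integrand is nonnegative, and $[a_m^{-1},a_m^{-1/2}]$ has measure
$\frac12\log a_m$ for $d\tau/\tau$. So this interval contains a number $\tau_m$
for which $p_m=p_{m,\tau_m}$ satisfies
\begin{equation}\label{nearly}
\int_M\tr(p_m-p_m^2)\,d\nu\le\frac{2r}{\log a_m}.
\end{equation}
We have $\tau_m\to0$. At every point the largest eigenvalue of $\tau_mH_m$ is at
least $\tau_ma_m\ge1$, and therefore
\begin{equation}\label{nontrivial}
\tr(1-p_m)\ge1/2\quad\text{on }M.
\end{equation}

Apply Lemma \ref{diagonal} to $h_0$ and $\tau_mh_m$. With respect to $h_m$ we
have $1-p_m>0$ and $K^{\tau_mh_m}=K^{h_m}\le\lambda+h_m^{-1}P$. Also
$(1-p_m)h_m^{-1}P=\tau_mp_mh_0^{-1}P$, which has trace at most $C\tau_m$.
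Writing $b_m=p_m^{-1/2}\bp p_m$, we obtain
\begin{equation}\label{energy}
\int_M\Big(\tr\big((1-p_m)K^{h_0}\big)+|b_m|_{h_0}^2\Big)\,d\nu
\le\lambda\int_M\tr(1-p_m)\,d\nu+C\tau_m .
\end{equation}
Thus $b_m$ and $\bp p_m=p_m^{1/2}b_m$ are bounded in $L^2$. As $p_m$ is
$h_0$-self-adjoint, it is bounded in $W^{1,2}$. Along a subsequence, $p_m\to\pi$
weakly in $W^{1,2}$ and almost everywhere, and $b_m\to b$ weakly in $L^2$.

The limit is self-adjoint with $0\le\pi\le1$, and \eqref{nearly} forces
$\pi^2=\pi$. Hence $p_m^{1/2}\to\pi$ boundedly and almost everywhere, and
$\bp p_m=p_m^{1/2}b_m$ becomes $\bp\pi=\pi b$. This shows both that $\pi$ is
weakly holomorphic and that $|\bp\pi|\le|b|$. Let $\cF$ be given by Theorem
\ref{UY}, and let $\sQ=E/\cF$. By \eqref{nontrivial},
$\rk(\sQ)=\tr(1-\pi)>0$. Finally, \eqref{CW}, \eqref{energy} and the weak lower
semicontinuity of the $L^2$-norm give
$$\rk(\sQ)\,\lambda_\sQ
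\le\int_M\Big(\tr\big((1-\pi)K^{h_0}\big)+|b|_{h_0}^2\Big)\,d\nu
\le\lambda\rk(\sQ).$$
So $\lambda_E^-\le\lambda_\sQ\le\lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
If $S^h>\lambda h$, then \eqref{CW} gives $\lambda_\sQ>\lambda$ for every nonzero
torsion-free quotient $\sQ$. Dividing a sheaf by its torsion does not increase
the degree, so $\mu_E^-\le\lambda_E^-$. Now fix $\lambda<\lambda_E^-$ and $P>0$.
It suffices to find a solution of \eqref{tHE}. Indeed, it is unique by Lemma
\ref{comparison}, and its existence shows that $\lambda\le\mu_E^-$; since
$\lambda<\lambda_E^-$ is arbitrary, this gives $\lambda_E^-\le\mu_E^-$.

Take any metric $h_0$, and choose $\lambda_0<\lambda$ so negative that
$P_0:=G_{\lambda_0}(h_0)>0$. After multiplying $h_0$ by a small constant we also
have $P_0\le P$. For $t\in[0,1]$ consider the equation
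\begin{equation}\label{path}
G_{\lambda_t}(h)=P_t,\qquad
\lambda_t=(1-t)\lambda_0+t\lambda,\qquad P_t=(1-t)P_0+tP .
\end{equation}
The set $I$ of those $t$ for which it has a smooth solution contains $0$. It is
open in $[0,1]$ by Corollary \ref{open}, the implicit function theorem and
elliptic regularity. So $1\in I$ will follow once we show that $T=\sup I$
belongs to $I$.

Choose $0=t_0\le t_1\le\cdots$ in $I$ with $t_m\to T$, and let $h_m$ be the
solution at $t_m$. Both $\lambda_t$ and $P_t$ increase with $t$, so
$$G_{\lambda_{t_m}}(h_{m+1})\ge P_{t_{m+1}}\ge P_{t_m}=G_{\lambda_{t_m}}(h_m)>0 .$$
By Lemma \ref{comparison}, $h_m\le h_{m+1}$. Choosing $C$ with $P\le Ch_0$, we
get
$$\lambda_0h_m\le S^{h_m}\le\lambda h_m+P\le(\lambda+C)h_m .$$
Since $\lambda<\lambda_E^-$, Theorem \ref{quotient} rules out \eqref{blowup}. By
Theorem \ref{dichotomy}, a subsequence of $\{h_m\}$ converges weakly in
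$W^{2,q}$ for some $q>2n$, and strongly in some $C^{1,\alpha}$, to a tensor
$h\ge h_0$. By \eqref{local}, $h$ solves \eqref{path} at $t=T$, and locally
$\Delta h\in C^{0,\alpha}$. Schauder theory shows that $h$ is smooth. Hence
$T\in I$.
\end{proof}

\section{Weakly holomorphic projections and proof of Theorem \ref{UY}}\label{sec:UY}

This section is independent of the previous ones. Restricting to complex lines
and using separate analyticity is the strategy of \cite{UY86,UY89} and of
Shiffman \cite{Shi86}, and the use of interpolation for separately holomorphic
functions is classical; see Siciak \cite{Sic69}. We need it only for bounded
functions in a region of small energy, and Levi's extension theorem does the
rest. For a proof by other methods see \cite{Pop05}, and for related work on
pseudoholomorphic maps see \cite{Can26}.

Let $\pi$ be a weakly holomorphic projection. Its rank $k=\tr\pi$ is an
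integer-valued $W^{1,2}$ function, hence constant, and we may assume $0<k<r$.
Let $\cF$ be the sheaf of holomorphic sections of $E$ that lie in $\im\pi$
almost everywhere. Clearly $E/\cF$ is torsion-free. We must show that $\cF$ is
coherent and has fiber $\im\pi$ almost everywhere, and this is a local problem.
In a holomorphic frame, the Euclidean orthogonal projection $\pi'$ onto $\im\pi$
is a smooth function of the matrix $\pi$, so it is locally $W^{1,2}$.
Differentiating $\pi'=\pi\pi'$ shows that $\bp\pi'$ takes values in $\im\pi$. We
may therefore work on an open subset of $\C^n$, with $E$ the trivial bundle and
$h_0$ the Euclidean metric.

Call a point \emph{regular} if, near it, $\im\pi$ agrees almost everywhere with
a holomorphic map to the Grassmannian. Let $D_\rho=\{z\in\C:|z|<\rho\}$, and let
$\pi_0$ be the projection of $\C^k\oplus\C^{r-k}$ onto $\C^k$.

\begin{lemma}\label{eps}
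There are $\eps_n,\rho_n,C_n>0$, depending only on $n$ and $r$, with the
following property. If $\pi$ is a weakly holomorphic projection of rank $k$ on
$D_1^n$ and $\|\pi-\pi_0\|_{W^{1,2}}<\eps_n$, then almost everywhere on
$D_{\rho_n}^n$ the space $\im\pi$ is the graph of a holomorphic matrix-valued
function $f$ with $|f|\le C_n$.
\end{lemma}

Before the proof we note a consequence. If $\int_{D_1^n}|d\pi|^2$ is small, then
by the Poincar\'e inequality the hypothesis holds after a constant unitary
change of frame. By scaling, the lemma in dimension $n$ thus provides $\eta_n>0$
such that
\begin{equation}\label{criterion}
x\text{ is regular whenever }\quad
\rho^{2-2n}\int_{x+D_\rho^n}|d\pi|^2<\eta_n\quad\text{for some }\rho>0 .
\end{equation}
In particular, when $n=1$ every point is regular.

\begin{proof}[Proof of Lemma \ref{eps}]
Let $n=1$. The Cauchy transform $\mathcal C$ on $D_1$ is a right inverse of
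$\p_{\bar z}$, and it is bounded from $L^{4/3}$ to $L^4$ by the
Hardy--Littlewood--Sobolev inequality. So $u\mapsto\mathcal C(\pi_{\bar z}u)$
has norm $O(\eps_1)$ on $L^4$. Let $a$ be the $r\times k$ matrix of the inclusion
$\C^k\subset\C^r$. For small $\eps_1$, the equation
$u=a-\mathcal C(\pi_{\bar z}u)$ has a solution with $\|u-a\|_{L^4}=O(\eps_1)$.
The matrix $s=\pi u$ satisfies
$$s_{\bar z}=\pi_{\bar z}u+\pi u_{\bar z}=(1-\pi)\pi_{\bar z}u=0,$$
the product rule being justified by mollifying $u$. Thus $s$ is holomorphic.
Since $\|s-a\|_{L^2}=O(\eps_1)$, it is uniformly close to $a$ on $D_{1/2}$, where
its $k$ columns therefore span $\im\pi$ almost everywhere. If $s_1$ and $s_2$ are
its upper and lower blocks, then $f=s_2s_1^{-1}$ proves the lemma with
$\rho_1=1/2$ and $C_1=1$.

Let $n\ge2$, and assume the lemma in lower dimensions. Write points as
$(z,w)\in D_1\times D_1^{n-1}$, and put $\delta=1/10$,
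$U=D_{\rho_{n-1}}^{n-1}$ and $U'=\frac12U$. Almost all slices $\pi(z,\cdot)$ and
$\pi(\cdot,w)$ are weakly holomorphic projections of rank $k$. Let
$A\subset D_\delta$ and $B\subset U$ be the sets of those $z$ and $w$ whose
slices satisfy the hypothesis of the lemma. By Chebyshev's inequality, for small
$\eps_n$ their Lebesgue measures satisfy
$$|A|>2\delta^2,\qquad |U\setminus B|<|U'|/10 .$$
We obtain holomorphic functions $f^z$ on $U$ for $z\in A$, and $\phi^w$ on
$D_{1/2}$ for $w\in B$, with $|f^z|\le C_{n-1}$ and $|\phi^w|\le1$. After removing
a null set from $A$, Fubini's theorem gives, for each $z\in A$, that
$f^z(w)=\phi^w(z)$ for almost every $w\in B$.

Some horizontal line meets $A$ in a set of length greater than $\delta$. For
each $N\ge1$, a maximal $\delta/(2N)$-separated subset of this set has at least
$N$ points. So there are $z_1,\dots,z_N\in A$, depending on $N$, with
$|z_i-z_j|\ge|i-j|\delta/(2N)$. The Lagrange interpolant
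$$L_N(z,w)=\sum_{j=1}^Nf^{z_j}(w)\prod_{i\ne j}\frac{z-z_i}{z_j-z_i}$$
is holomorphic on $D_\delta\times U$, and there
\begin{equation}\label{crude}
|L_N|\le\sum_{j=1}^N\frac{C_{n-1}(4N)^{N-1}}{(j-1)!\,(N-j)!}
=C_{n-1}\frac{(8N)^{N-1}}{(N-1)!}\le C_{n-1}(8e)^N\le C_{n-1}2^{5N}.
\end{equation}
For almost every $w\in B$, the polynomial $L_N(\cdot,w)$ interpolates $\phi^w$.
Hermite's remainder formula, on circles of radius tending to $1/2$, then gives
for $z\in D_\delta$
\begin{equation}\label{fine}
|L_N(z,w)-\phi^w(z)|\le\frac{1/2}{1/2-\delta}
\left(\frac{2\delta}{1/2-\delta}\right)^N=\frac54\,2^{-N}.
\end{equation}
Fix $(z,w)\in D_\delta\times U'$, and apply the sub-mean value inequality to the
plurisubharmonic function $\log_2|L_{N+1}(z,\cdot)-L_N(z,\cdot)|$ on
$w+U'\subset U$. Estimate \eqref{fine} holds on at least nine tenths of this
polydisc, and \eqref{crude} holds on the rest. Hence
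$$\log_2|L_{N+1}(z,w)-L_N(z,w)|\le C+\tfrac1{10}\cdot5N-\tfrac9{10}N=C-\tfrac25N .$$
So $L_N$ converges uniformly on $D_\delta\times U'$ to a holomorphic function
$f$, which is bounded in terms of $C_{n-1}$.

Let $z\in A$. By \eqref{fine}, $f(z,\cdot)=f^z$ almost everywhere on $B\cap U'$.
This set has positive measure, so equality holds on $U'$. Thus $\im\pi$ is the
graph of $f$ almost everywhere on $A\times U'$. Finally, for almost every
$w\in U'$, the map $\im\pi(\cdot,w)$ is holomorphic after a change on a null set,
by \eqref{criterion} in dimension one. It agrees with the graph of $f(\cdot,w)$
almost everywhere on $A$, and hence on all of $D_\delta$. This proves the lemma
with $\rho_n=\min\{\delta,\rho_{n-1}/2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UY}]
Near a regular point there is nothing to prove, so let $n\ge2$. The set $\Sigma$
of non-regular points is closed. For any locally integrable $e\ge0$, the set of
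$x$ with $\limsup_{\rho\to0}\rho^{2-2n}\int_{B_\rho(x)}e>0$ has zero Hausdorff
measure $\mathcal H^{2n-2}$ \cite[\S2.4.3]{EG92}. So \eqref{criterion} gives
$\mathcal H^{2n-2}(\Sigma)=0$. In particular, $\Sigma$ does not disconnect any
domain.

Take a point of $\Sigma$ as the origin of a coordinate ball. The image of
$\Sigma\setminus\{0\}$ in $\mathbb P^{n-1}$ has measure zero, so we may choose
linear coordinates $(z,w)\in\C\times\C^{n-1}$ in which the $z$-axis meets
$\Sigma$ only at $0$. The projection of $\Sigma$ to the $w$-space also has
measure zero. Since $\Sigma$ is closed, there are $\rho>0$, a polydisc $W\ni0$
and a nonempty open polydisc $W'\subset W$ such that $\Sigma$ misses the Hartogs
figure
$$\big(\{\rho/2<|z|<\rho\}\times W\big)\cup\big(D_\rho\times W'\big).$$
Levi's theorem \cite[Chapter~1]{Siu74} says that every meromorphic function on
this figure extends meromorphically to $D_\rho\times W$. Apply it to the
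Pl\"ucker coordinates of $\im\pi$, divided by one of them that is not
identically zero. The extensions agree with these ratios on the connected set
$(D_\rho\times W)\setminus\Sigma$. Clearing denominators near $0$, we obtain a
holomorphic function $\xi$ with values in $\bigwedge^k\C^r$ that spans
$\bigwedge^k\im\pi$ almost everywhere. Near $0$, the sheaf $\cF$ is then the
kernel of $s\mapsto s\wedge\xi$. It is therefore coherent, with fiber $\im\pi$
almost everywhere.
\end{proof}

\end{document}
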